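\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[CLT at the critical rate of multiple mixing]{Central limit theorems for group actions at the critical rate of multiple mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Central Limit Theorem (CLT) for actions of locally compact groups from the decay of the multiple correlations of a single observable. Let $\rho_k(R)$ be the largest $k$-point correlation at mutual distances at least $R$, and let $V$ be the volume growth. On an arbitrary group it suffices that $\rho_k=o(V^{-k})$ for all $k$. On a doubling group it suffices that $\rho_k^{2/k}$ be integrable for all $k$. We show that the latter condition is optimal on $\bZ^D$, and that it is not sufficient without doubling. This extends the theorem of Bj\"orklund and Gorodnik to polynomial rates of mixing and to groups of arbitrary growth, and removes their assumptions on algebras and Sobolev norms.
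\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple mixing and central limit theorems}

Suppose that a group $H$ acts on a probability space $(X,\mu)$, preserving $\mu$, and that $f$ is a function on $X$ with mean zero. How quickly must the translates of $f$ decorrelate for their normalized sums to be asymptotically Gaussian?

Bj\"orklund and Gorodnik \cite[Theorem 1.1]{BG} proved the CLT under three hypotheses. The action is exponentially mixing of all orders; the group has sub-exponential growth; and $f$ lies in an invariant algebra with a scale of seminorms which control products and grow at most exponentially under translation. The third hypothesis lets one treat a cluster of nearby translates as a single test function. An exponential rate of mixing then pays for the large norm of that function.

We show that the third hypothesis can be dropped, and that the first two can be replaced by a comparison between the rate of mixing and the volume growth. On $\bZ^D$ we find the exact threshold.

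\subsection{The main result}

Let $H$ be a non-compact, locally compact second countable group with a left Haar measure $m$ and a proper left-invariant metric $d$. We write $|h|=d(e,h)$, denote closed balls by $B(h,R)$, and put $V(R)=m(B(e,R))$. We call $(H,d)$ \emph{doubling} if $V(2R)/V(R)$ is bounded for $R\geq1$. A sequence $(F_T)$ of sets of finite positive measure is \emph{right F\o lner} if $m(F_T\,\triangle\,F_Tg)=o(m(F_T))$ for every $g\in H$.

Let $H$ act jointly measurably on $(X,\mu)$, preserving $\mu$. Fix a real function $f$ which lies in $L^p(\mu)$ for every $p<\infty$ and has $\mu(f)=0$. We write $f_h=f\circ h^{-1}$ and, for $k\geq2$,
\[
\rho_k(R)=\sup\big\{|\mu(f_{h_1}\cdots f_{h_k})| \,:\, d(h_a,h_b)\geq R \text{ for all } a\neq b\big\}.
\]
We shall assume one of the following two conditions.
\begin{itemize}
\item[(A)] For every $k\geq2$, we have $V(R)^k\rho_k(R)\to0$ as $R\to\infty$.
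\item[(B)] $(H,d)$ is doubling, and $\int_H\rho_k(|h|)^{2/k}\,dm(h)<\infty$ for every $k\geq2$.
\end{itemize}
To exclude a random limiting variance we also need ergodicity, or else the following qualitative condition, which holds for every mixing action.
\begin{itemize}
\item[(M)] For every $g\in H$, the function $\phi=ff_g-\mu(ff_g)$ satisfies $\langle\phi,\phi_h\rangle\to0$ as $|h|\to\infty$.
\end{itemize}

\begin{theorem}[Multiple mixing and CLT]\label{main0}
Suppose that \textup{(A)} or \textup{(B)} holds, and that the action is ergodic or satisfies \textup{(M)}. Let $(F_T)$ be a right F\o lner sequence with $m(F_T)\to\infty$. Then the integral $\sigma_f^2=\int_H\langle f,f_h\rangle\,dm(h)$ converges absolutely, and
\begin{equation}\label{clt}
\frac1{m(F_T)^{1/2}}\int_{F_T}f_h\,dm(h)\implies N(0,\sigma_f^2),
\end{equation}
with convergence of all moments.
\end{theorem}

\begin{remark}
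In \cite[Theorem 1.1]{BG} one has $\rho_k(R)\ll_k e^{-\delta_kR}$ and $V(R)=e^{o(R)}$, so (A) holds. Mixing of order two on the algebra gives (M). Hence Theorem \ref{main0} contains that result, and it uses none of the conditions on seminorms imposed there. It also covers two new regimes.

If $V(R)\asymp R^D$, as on $\bR^D$ and on finitely generated nilpotent groups \cite{Gu}, then it is enough that for each $k$ and some $\eps>0$,
\[
\rho_k(R)\ll_k R^{-kD/2}(\log R)^{-k/2-\eps}\qquad(R\geq2).
\]
In particular, superpolynomial mixing of all orders implies the CLT on these groups. If $V(R)\ll e^{\omega R}$, then exponential mixing with rates $\delta_k>k\omega$ is enough.
\end{remark}

\subsubsection{A sample application: the invariance principle}

\begin{corollary}\label{cor}
Suppose that an ergodic action of $\bR^D$ and a function $f$ satisfy \textup{(B)}. Then the random functions
\[
W_T(t)=T^{-D/2}\int_{[0,Tt_1]\times\cdots\times[0,Tt_D]}f_h\,dh
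\]
converge in law in $C([0,1]^D)$ to $\sigma_f$ times the Brownian sheet.
\end{corollary}

\subsection{Optimality}

No finite number of orders suffices in (A) or (B). Indeed, Bradley and Pruss \cite{BP} constructed, for every $N$, a bounded stationary ergodic sequence in which any $N$ terms are independent and the CLT fails. Our next result shows that the rate in (B) cannot be relaxed either, even when the variance is as well behaved as possible.

\begin{theorem}[Sharpness of the rate]\label{sharp}
Equip $\bZ^D$ with the supremum norm, and let $\psi:[0,\infty)\to(0,1]$ be non-increasing with $\sum_h\psi(|h|)=\infty$. There are an ergodic action of $\bZ^D$ and a bounded function $f$ of mean zero, with $\langle f,f_h\rangle=0$ for $h\neq0$ and $\rho_k\ll_k\psi^{k/2}$ for all $k$, such that the averages in \eqref{clt} converge to a non-Gaussian law along a sequence of growing cubes.
\end{theorem}

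Thus, for ergodic actions of $\bZ^D$, the bounds $\rho_k\ll_k\psi^{k/2}$ guarantee the CLT if and only if $\psi$ is summable. One might hope that the same criterion holds on every group. It does not, since $V(|h|)^{-6/5}$ is always integrable at infinity.

\begin{theorem}[Failure without doubling]\label{nodoubling}
The group $H=\bigoplus_{\mathbb N}\bZ/2\bZ$ has a proper invariant metric of sub-exponential growth with the following property. There are a mixing action and a function $f$ with mean zero, all moments finite, $\langle f,f_h\rangle=0$ for $h\neq0$, and $\rho_k\ll_kV^{-3k/5}$ for all $k$, such that the averages in \eqref{clt} converge to a non-Gaussian law along a F\o lner sequence.
\end{theorem}

Consider the infimum of those $\gamma$ for which the bounds $\rho_k\ll_kV^{-\gamma k/2}$ imply \eqref{clt} for ergodic actions. On $\bZ^D$ it equals $1$. If all pairs $(H,d)$ are allowed, our results place it between $6/5$ and $2$, but do not determine it. We also do not know whether the integrability in (B) suffices for word metrics of superpolynomial growth.

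\subsection{Connections to earlier works}

The closest result is \cite{BG}, whose applications rest on the mixing estimates of \cite{BEG}. Its cumulant method has been developed further, for instance in Diophantine approximation \cite{BFG} and for random dynamical systems \cite{Au}. The latter paper allows stretched exponential rates and keeps the assumption on the growth of norms. Austern and Orbanz \cite{AO} prove a CLT for amenable groups under mixing conditions on $\sigma$-algebras. The exponent $k/2$ appears in the moment inequalities of Doukhan and Louhichi \cite{DL}. Their coefficients measure decorrelation across the \emph{largest} gap in a tuple of times, whereas $\rho_k$ says nothing about a tuple once any two of its points are close.

Our proof does not estimate cumulants. It follows a principle from the theory of multiplicative systems (see McLeish \cite{McL} and Fukuyama \cite{Fu}): a sum is nearly Gaussian if products of distinct terms have small means and the sum of the squares is nearly constant. We replace distinct terms by separated terms, using the classical Mayer expansion of a hard-core gas \cite[Chapter 4]{Ru}. The main work is to control the resulting quadratic variation, scale by scale, by a moment estimate which improves itself. Hierarchical counterexamples to the CLT go back to Janson \cite{Ja} and to \cite{BP}.

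On groups of exponential growth, (A) asks for rates $\delta_k$ that grow linearly with $k$, which \cite{BEG} does not provide. Some such restriction is needed, as the examples of Gorodnik and Ram\'irez \cite{GR} for rank-one Lie groups show.

\subsection{A general Central Limit Theorem}

A \emph{weight} is a measurable function $w:H\to[-1,1]$ whose \emph{mass} $\|w\|_1$ is finite and positive. We put $S(w)=\int_Hw(h)f_h\,dm(h)$.

\begin{theorem}[General CLT]\label{main}
Suppose that \textup{(A)} or \textup{(B)} holds.
\begin{enumerate}
\item For every $k$ there is $C_k$ such that $\|S(w)\|_k\leq C_k\|w\|_1^{1/2}$ for all weights $w$.
\item Let $w_T$ be weights of masses $n_T\to\infty$. Assume either \textup{(M)}, or that the action is ergodic and
\begin{equation}\label{inv}
\|w_T(\,\cdot\,g)-w_T\|_1=o(n_T)\quad\text{for every }g\in H.
\end{equation}
Put $Z_T=n_T^{-1/2}S(w_T)$ and $\sigma_T=\|Z_T\|_2$, and let $G$ be a standard Gaussian variable. Then $\mu(Z_T^r)-\bE(\sigma_TG)^r\to0$ for every $r\geq1$. In particular, if $\sigma_T\to\sigma$, then $Z_T\implies N(0,\sigma^2)$.
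\end{enumerate}
\end{theorem}

Under (M), the group need not be amenable and the shapes of the weights are arbitrary. Averages over singular measures, which \cite[Theorem 1.5]{BG} allows, are not treated here.

\subsection{Structure of the paper}

Section \ref{sec:def} fixes notation, and Section \ref{sec:deduce} derives Theorem \ref{main0} and Corollary \ref{cor} from Theorem \ref{main}. In Section \ref{sec:outline} we reduce Theorem \ref{main} to Proposition \ref{mainprop}, which is proved under (A) in Section \ref{sec:A} and under (B) in Section \ref{sec:B}. The last two sections contain the counterexamples and can be read on their own.

\section{Definitions and standing assumptions}\label{sec:def}

Until the end of Section \ref{sec:B} we assume (A) or (B). Implicit constants may depend on $(H,d)$, on $f$ and on the orders of the moments considered. They never depend on weights, on scales, or on the parameter $\theta$ below. We write $[r]=\{1,\dots,r\}$.

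\subsection{Scales}
For integers $j\geq0$, let $R_j=\min\{R\geq0:V(R)\geq2^j\}$. Then $R_j\to\infty$ and
\begin{equation}\label{vol}
m(\{|h|<R_j\})\leq2^j\leq V(R_j).
\end{equation}
Fix $j_0\geq1$ with $R_{j_0}\geq2$. Under (A),
\begin{equation}\label{A}
2^{jk}\rho_k(R_j)\to0\quad\text{for every }k\geq2.
\end{equation}
Under (B), for every $k\geq2$ and $c\geq1$,
\begin{equation}\label{B}
\sum_j2^j\rho_k(R_j)^{2/k}<\infty\quad\text{and}\quad V(cR_j)\ll_c2^j\quad(j\geq j_0).
\end{equation}
The second bound follows from doubling and $V(R_j/2)<2^j$. For the first, let $\psi\geq0$ be non-increasing. If $\psi(R_j)>s$, then $2^j\leq m(\{\psi(|h|)>s\})$. Summing over such $j$ and integrating in $s$ gives $\sum_j2^j\psi(R_j)\leq2\int\psi(|h|)\,dm(h)$.

\subsection{Kernels}
Under (A), let $K_j(h,h')=\one\{d(h,h')<R_j\}$. Under (B), for $j\geq j_0$, we use instead the kernel of de la Vall\'ee Poussin type
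\begin{equation}\label{kernel}
K_j(h,h')=\frac1{V(R_j)}\int_H\one_{B(y,R_j)}(h)\,\one_{B(y,2R_j)}(h')\,dm(y).
\end{equation}
In both cases $K_j$ is left-invariant and takes values in $[0,1]$. It equals $1$ if $d(h,h')<R_j$, and it vanishes if $d(h,h')>3R_j$.

Given a weight $w$ and a bounded measurable function $\Phi$ on $H^i$, we set
\[
I(\Phi)=\int_{H^i}\Phi(h_1,\dots,h_i)\prod_{a=1}^iw(h_a)f_{h_a}\,dm^{\otimes i}\quad\text{and}\quad Q_j=I(K_j).
\]
Finally, let
\[
M_k(N)=\sup\big\{\|S(w)\|_k\,\|w\|_1^{-1/2}\,:\,w\text{ is a weight of mass at most }N\big\}.
\]
Minkowski's inequality gives $M_k(N)\leq\|f\|_kN^{1/2}<\infty$.

\section{Proofs of Theorem \ref{main0} and Corollary \ref{cor} assuming Theorem \ref{main}}\label{sec:deduce}

\subsection{The limiting variance}
The function $\rho_2(|h|)$ is integrable. This is part of (B), and under (A) it follows from \eqref{vol} and \eqref{A}. Hence $\langle f,f_h\rangle$ is integrable. If \eqref{inv} holds, then by dominated convergence
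\begin{equation}\label{var}
\sigma_T^2=\int_H\langle f,f_g\rangle\,\frac1{n_T}\int_Hw_T(h)w_T(hg)\,dm(h)\,dm(g)
=\sigma_f^2\,\frac{\|w_T\|_2^2}{n_T}+o(1).
\end{equation}
Theorem \ref{main0} is the case $w_T=\one_{F_T}$ of Theorem \ref{main}.

\subsection{The invariance principle}
Let $\varphi$ be a non-zero linear combination of indicators of boxes, with $|\varphi|\leq1$. The weights $w_T(h)=\varphi(h/T)$ satisfy \eqref{inv}. By Theorem \ref{main}(2) and \eqref{var}, $T^{-D/2}S(w_T)$ converges in law to $N(0,\sigma_f^2\|\varphi\|_2^2)$. By the Cram\'er--Wold device, the finite-dimensional distributions of $W_T$ converge as claimed. Theorem \ref{main}(1) gives $\|W_T(t)-W_T(t')\|_k\ll_k|t-t'|^{1/2}$, and Kolmogorov's criterion with $k>2D$ gives tightness.

\section{An outline of the proof of Theorem \ref{main}}\label{sec:outline}

\subsection{Expanding in clusters}
Let $(\Omega,\lambda)$ be a $\sigma$-finite measure space. Let $(Y_\omega)_{\omega\in\Omega}$ be a jointly measurable family of real functions on $X$ with $\int\|Y_\omega\|_p\,d\lambda<\infty$ for all $p<\infty$, and let $K:\Omega^2\to[0,1]$ be measurable. For a graph $\Gamma$ on $[i]$ with $|\Gamma|$ edges, let $K_\Gamma$ be the product of $K(\omega_a,\omega_b)$ over its edges $\{a,b\}$, $a<b$. Define
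\begin{align*}
P_r&=\int_{\Omega^r}\prod_{a<b}\big(1-K(\omega_a,\omega_b)\big)\prod_{a=1}^rY_{\omega_a}\,d\lambda^{\otimes r},\\
U_i&=\sum_{\Gamma\text{ connected on }[i]}(-1)^{|\Gamma|}\int_{\Omega^i}K_\Gamma\prod_{a=1}^iY_{\omega_a}\,d\lambda^{\otimes i}.
\end{align*}
In particular, $U_1=\int Y_\omega\,d\lambda$.

\begin{lemma}\label{mayer}
With $\pi$ running over the partitions of $[r]$,
\begin{equation}\label{expansion}
P_r=\sum_\pi\prod_{B\in\pi}U_{|B|}.
\end{equation}
Moreover, for every even $p\geq2$,
\begin{equation}\label{moment}
\|U_1\|_p\ll_p|\mu(P_p)|^{1/p}+\max_{2\leq i\leq p}\|U_i\|_{p/i}^{1/i}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{expansion}, expand the product as $\sum_\Gamma(-1)^{|\Gamma|}K_\Gamma$ and sort the graphs by their connected components. Now let $a=\|U_1\|_p$, and let $u$ be the maximum in \eqref{moment}. We may assume that $a\geq u$. The partition into singletons contributes $U_1^p$ to $P_p$, and every other partition has at most $p-2$ singletons. H\"older's inequality therefore gives $a^p\leq|\mu(P_p)|+C_pu^2a^{p-2}$. Hence $a^p\leq2|\mu(P_p)|$ or $a^2\leq2C_pu^2$.
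\end{proof}

\subsection{Main proposition}
We apply this first with $\Omega=H$, $Y_h=w(h)f_h$ and $K=K_J$, so that $U_1=S(w)$ and $U_2=-Q_J$. The mean of $P_r$ involves only separated tuples, so it is controlled by $\rho_r$. The next proposition says that, for a suitable $J$, clusters of three or more points are negligible and $Q_J$ is determined at bounded scales.

\begin{proposition}[Estimating clusters]\label{mainprop}
Let $k$ be a positive multiple of $4$. There are a sequence $\eta_j\to0$ and, for each $\theta\in(0,1]$, integers $J_\theta(n)$ tending to infinity with $n$, with the following property. Let $w$ be a weight whose mass $n$ is large in terms of $\theta$, and put $J=J_\theta(n)$ and $M=1+M_k(n)$. Then
\begin{align}
|\mu(P_r)|&\ll\theta^{-k}\eta_J\,n^{r/2}&&(2\leq r\leq k),\label{est1}\\
\|U_i\|_{k/i}&\ll\theta^{1/2}M^i\,n^{i/2}&&(3\leq i\leq k),\label{est2}\\
\|Q_J-Q_j\|_{k/2}&\ll(\eta_j+\theta^{1/2}M^2)\,n&&(j_0\leq j\leq J/2).\label{est3}
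\end{align}
\end{proposition}

Bounded scales are handled by a law of large numbers.

\begin{lemma}\label{lln}
Under the assumptions of Theorem \ref{main}\textup{(2)}, for fixed $j\geq j_0$ and $w=w_T$, we have $n_T^{-1}(Q_j-\mu(Q_j))\to0$ in $L^p$ for every $p<\infty$.
\end{lemma}

\begin{proof}
The sequence is bounded in every $L^p$, so we may take $p=2$. With $\phi^g=ff_g-\mu(ff_g)$,
\[
Q_j-\mu(Q_j)=\int_HK_j(e,g)\int_Hw_T(h)w_T(hg)\,(\phi^g)_h\,dm(h)\,dm(g).
\]
The inner integral has $L^2$ norm at most $n_T\|f\|_4^2$. By dominated convergence, it suffices to show that this norm is $o(n_T)$ for each $g$.

Under (M), given $\eps>0$, choose $R$ such that $|\langle\phi^g,(\phi^g)_h\rangle|\leq\eps$ for $|h|>R$. The squared norm is then at most $\eps n_T^2+O(V(R)n_T)$.

In the ergodic case, \eqref{inv} forces $H$ to be unimodular, and it lets us replace $w_T(h)w_T(hg)$ by $w_T(h)^2$. Functions of the form $\chi_{g'}-\chi$, with $\chi\in L^2$ and $g'\in H$, span a dense subspace of the functions of mean zero. So we may replace $\phi^g$ by one of them. The integral becomes $\int(w_T(hg'^{-1})^2-w_T(h)^2)\chi_h\,dm(h)$, whose norm is $o(n_T)$ by \eqref{inv}.
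\end{proof}

\subsection{Proof of Theorem \ref{main} assuming Proposition \ref{mainprop}}

For (1), we may assume that $4$ divides $k$. Trivially $\|Q_{j_0}\|_{k/2}\ll n$. Inserting \eqref{est1}--\eqref{est3} into \eqref{moment}, we find that for $n\geq n_0(\theta)$,
\[
n^{-1/2}\|S(w)\|_k\leq C_\theta+C\theta^{1/(2k)}\big(1+M_k(n)\big),
\]
where $C$ does not depend on $\theta$. Fix $\theta$ with $C\theta^{1/(2k)}\leq1/2$. For $n<n_0(\theta)$ the left side is at most $\|f\|_kn_0(\theta)^{1/2}$. Hence $M_k(N)\leq C'+M_k(N)/2$ for all $N$. Since $M_k(N)$ is finite, it is at most $2C'$.

For (2), fix $r\geq2$, a multiple $k\geq r$ of $4$, and $\theta\in(0,1]$. Apply Proposition \ref{mainprop} to $w_T$, where now $M\ll1$ by (1). Put $q_T=Q_J/n_T$, which is bounded in $L^{k/2}$. Since $P_2=S(w_T)^2-Q_J$, estimate \eqref{est1} gives $\sigma_T^2-\mu(q_T)\to0$. By \eqref{est3} and Lemma \ref{lln}, for every $j\geq j_0$,
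\begin{equation}\label{qT}
\varlimsup_{T\to\infty}\|q_T-\sigma_T^2\|_{k/2}\ll\eta_j+\theta^{1/2}.
\end{equation}
Letting $j\to\infty$ removes the term $\eta_j$.

Let $\He_r(x;s)$ be the sum of $x^a(-s)^b$ over all partitions of $[r]$ into singletons and pairs, where $a$ and $b$ count the singletons and the pairs. This is the monic Hermite polynomial for the variance $s$, so $\bE\He_r(\sigma G;\sigma^2)=0$. By \eqref{expansion}, \eqref{est2} and H\"older's inequality,
\[
\big\|n_T^{-r/2}P_r-\He_r(Z_T;q_T)\big\|_1\ll\theta^{1/2}.
\]
Together with \eqref{est1} and \eqref{qT}, this gives $\varlimsup_T|\mu(\He_r(Z_T;\sigma_T^2))|\ll\theta^{1/2}$. The left side does not depend on $\theta$, so it is zero. Since $\mu(Z_T)=0$ and $\sigma_T$ is bounded, induction on $r$ now shows that $\mu(Z_T^r)-\bE(\sigma_TG)^r\to0$. The last assertion follows by the method of moments. \qed

\section{Proof of Proposition \ref{mainprop} under (A)}\label{sec:A}

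We fix $k$ and a weight $w$ of mass $n$, and put $M=1+M_k(n)$. A tuple in $H^i$ is \emph{$s$-separated} if its mutual distances are at least $R_s$. It is \emph{$t$-connected} if joining the indices $a,b$ whenever $d(h_a,h_b)<R_t$ gives a connected graph.

\subsection{Two lemmas}

\begin{lemma}[Trees]\label{tree}
Consider a tree on $[N]$, $N\geq2$, with an integer $t_\alpha\geq0$ attached to each edge $\alpha$. Let $\beta$ be an edge containing a leaf. Suppose that $|\Phi|\leq1$, and that $\Phi$ vanishes unless $d(h_a,h_b)<R_{t_\alpha}$ for every edge $\alpha=\{a,b\}$. Then
\[
\|I(\Phi)\|_{k/2}\ll_NMn\,2^{-t_\beta/2}\prod_\alpha2^{t_\alpha}.
\]
\end{lemma}

\begin{proof}
Fix all variables except the one at the leaf. The integral over that variable is $S(w')$, where $|w'|\leq|w|$ and $\|w'\|_1\leq2^{t_\beta}$. Its $L^k$ norm is thus at most $M2^{t_\beta/2}$. The product of the other $N-1$ translates of $f$ is bounded in $L^k$. By \eqref{vol}, the other variables range over a set of $|w|^{\otimes(N-1)}$-measure at most $n\prod_{\alpha\neq\beta}2^{t_\alpha}$. Apply the inequalities of H\"older and Minkowski.
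\end{proof}

\begin{lemma}[Separated clusters]\label{units}
Let $2\leq i\leq k$ and $0\leq s\leq t$. Put $\ell=2^s$ and $v=2^t$, and suppose that $v^2\leq n$. If $\Phi:H^i\to[-1,1]$ is supported on tuples which are $s$-separated and $t$-connected, then
\[
\|I(\Phi)\|_k\ll nv^{i-1}\rho_{ik}(R_s)^{1/k}+Mn^{1/2}v^{i-5/4}\ell^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{mayer} with $p=k$, $\Omega=H^i$ and $Y_\omega=\Phi(\omega)\prod_aw(h_a)f_{h_a}$ for $\omega=(h_1,\dots,h_i)$. Let $K(\omega,\omega')$ be $1$ if some coordinate of $\omega$ is at distance less than $R_s$ from some coordinate of $\omega'$, and $0$ otherwise. Then $U_1=I(\Phi)$.

The $ik$ points occurring in $P_k$ are $s$-separated, and $\int|\Phi|\prod_a|w(h_a)|\ll nv^{i-1}$. Hence $|\mu(P_k)|^{1/k}\ll nv^{i-1}\rho_{ik}(R_s)^{1/k}$.

For $2\leq q\leq k$ we have $U_q=I(\Psi)$, where $\Psi$ is a bounded function on $(H^i)^q$. At each point of its support there is a tree on the $iq$ indices, built as follows. Each of the $q$ blocks carries a spanning tree of \emph{long} edges, of length less than $R_t$. The blocks are joined by $q-1$ \emph{short} edges, of length less than $R_s$. Some block meets only one short edge. Its spanning tree has at least two leaves, so the whole tree has a leaf on a long edge. Splitting the support according to the tree and using Lemma \ref{tree}, we get
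\[
\|U_q\|_{k/q}\ll Mn\,v^{q(i-1)-1/2}\ell^{q-1}=(v^{i-1}\ell)^q\cdot\frac{Mn}{\ell v^{1/2}}.
\]
The last fraction is at least $1$, so its $q$-th root is at most its square root. The lemma now follows from \eqref{moment}.
\end{proof}

\subsection{Proof of the three estimates}
Let $s$ be the largest integer with $2^{4s}\leq\theta n$. Put $J=2s$, $\ell=2^s$ and $v=2^J=\ell^2$, so that
\[
v^2\leq\theta n<16v^2.
\]
First, $|\mu(P_r)|\leq n^r\rho_r(R_J)\leq(16/\theta)^{r/2}n^{r/2}\,2^{Jr}\rho_r(R_J)$. By \eqref{A}, this gives \eqref{est1}.

Next let $3\leq i\leq k$. We have $U_i=I(\Phi)$, where $\Phi$ is bounded and supported on $J$-connected tuples. By Lemma \ref{units} and the bound $\rho_{ik}(R_s)^{1/k}\ll\ell^{-i}$, the $s$-separated tuples contribute to $\|U_i\|_{k/i}$ at most a constant times
\[
nv^{i/2-1}+Mn^{1/2}v^{i-1}\ll\theta^{1/2}Mn^{i/2}.
\]
Every other tuple has a spanning tree with one edge shorter than $R_s$ and $i-2$ further edges shorter than $R_J$. As $i\geq3$, one of these further edges contains a leaf. By Lemma \ref{tree}, such tuples contribute
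\[
\ll Mn\,\ell\,v^{i-5/2}=Mnv^{i-2}\leq\theta^{1/2}Mn^{i/2}.
\]
This proves \eqref{est2}.

Finally, for $j\leq s$, write $Q_J-Q_j=(Q_{2s}-Q_s)+\sum_{t=j}^{s-1}(Q_{t+1}-Q_t)$. Lemma \ref{units} with $i=2$ gives
\begin{align*}
\|Q_{2s}-Q_s\|_k&\ll n\big(2^{2ks}\rho_{2k}(R_s)\big)^{1/k}+Mn^{1/2}v,\\
\|Q_{t+1}-Q_t\|_k&\ll n2^{-t}+Mn^{1/2}2^{5t/4}.
\end{align*}
Summing, and using $2^{5s/4}\leq v\leq(\theta n)^{1/2}$, we obtain
\[
\|Q_J-Q_j\|_k\ll n\Big(2^{-j}+\sup_{t\geq j}\big(2^{2kt}\rho_{2k}(R_t)\big)^{1/k}\Big)+\theta^{1/2}Mn.
\]
By \eqref{A}, this gives \eqref{est3}. \qed

\section{Proof of Proposition \ref{mainprop} under (B)}\label{sec:B}

We keep $k$, $w$, $n$ and $M$ as before. The kernel \eqref{kernel} is an average of product functions, and this gives square-root cancellation in every variable of a cluster.

\subsection{A local estimate}
For $j\geq j_0$ and $z\in H$, let $B_z=B(z,3kR_j)$ and $n_z=\int_{B_z}|w|\,dm$. By \eqref{B},
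\begin{equation}\label{nz}
n_z\ll2^j\quad\text{and}\quad\int_Hn_z\,dm(z)\ll2^jn.
\end{equation}

\begin{lemma}\label{local}
Let $\Gamma$ be a connected graph on $[i]$, where $2\leq i\leq k$, and let $t\in\{j-1,j\}$ with $t\geq j_0$. Then
\[
\big\|I\big(\one_{B(z,R_j)}(h_1)\,(K_t)_\Gamma\big)\big\|_{k/i}\ll M^in_z^{i/2}.
\]
\end{lemma}

\begin{proof}
On the support of the integrand all variables lie in $B_z$, so we may insert the factors $\one_{B_z}(h_a)$. Substitute \eqref{kernel} for each edge of $\Gamma$. Only points $y\in B(z,(3k+1)R_j)$ contribute, and $V((3k+1)R_j)/V(R_t)\ll1$. Once these points are fixed, the integral is a product of $i$ functions $S(w')$ with $|w'|\leq|w|\one_{B_z}$. Each has $L^k$ norm at most $Mn_z^{1/2}$. Apply the inequalities of H\"older and Minkowski.
\end{proof}

\subsection{Proof of the three estimates}
Let $J$ be the largest integer with $2^J\leq\theta n$. Then
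\[
|\mu(P_r)|\leq n^r\rho_r(R_J)\leq(2/\theta)^{r/2}n^{r/2}\big(2^J\rho_r(R_J)^{2/r}\big)^{r/2},
\]
and \eqref{est1} follows from \eqref{B}.

For \eqref{est2}, insert the identity $1=V(R_J)^{-1}\int\one_{B(z,R_J)}(h_1)\,dm(z)$ into $U_i$. By Lemma \ref{local} and \eqref{nz} with $j=J$,
\[
\|U_i\|_{k/i}\ll2^{-J}M^i\int_Hn_z^{i/2}\,dm(z)\ll M^in\,2^{J(i/2-1)}\leq\theta^{1/2}M^in^{i/2}.
\]

For \eqref{est3}, we claim that for $j_0<j\leq J$,
\begin{equation}\label{step}
\|Q_j-Q_{j-1}\|_{k/2}\ll n\,2^j\rho_k(R_{j-1})^{2/k}+M^2(2^jn)^{1/2}.
\end{equation}
Summing this over $j$ and using \eqref{B} gives \eqref{est3}. To prove the claim, apply Lemma \ref{mayer} with the even exponent $p=k/2$, with $\Omega=H$, and with
\[
Y_z=V(R_j)^{-1}I\big(\one_{B(z,R_j)}(h_1)(K_j-K_{j-1})\big),\qquad K(z,z')=\one\{d(z,z')\leq9R_j\}.
\]
Then $U_1=Q_j-Q_{j-1}$. The two variables in $Y_z$ lie in $B(z,4R_j)$ and are at distance at least $R_{j-1}$ from each other. So the $k$ points occurring in $P_p$ have mutual distances at least $R_{j-1}$, and
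\[
|\mu(P_p)|^{1/p}\ll n\,2^j\rho_k(R_{j-1})^{2/k}.
\]
Lemma \ref{local} gives $\|Y_z\|_p\ll2^{-j}M^2n_z$. By \eqref{nz}, this is $O(M^2)$ and its integral over $z$ is $O(M^2n)$. Integrating along a spanning tree of each connected graph, we find that for $2\leq q\leq p$,
\[
\|U_q\|_{p/q}\ll M^2n\,(M^22^j)^{q-1}.
\]
Since $2^j\leq n$, the $q$-th root of the right side is at most $M^2(2^jn)^{1/2}$. Now \eqref{step} follows from \eqref{moment}. \qed

\section{Proof of Theorem \ref{sharp}}

Both counterexamples use conditionally Gaussian fields. Let $H$ be discrete, let $A$ be a stationary random symmetric operator on $\ell^2(H)$ with $\|A\|\leq1$, and let $(\xi_x)_{x\in H}$ be independent standard Gaussian variables, independent of $A$. Then the field $G=(\Id+A)^{1/2}\xi$ is stationary. Given $A$, it is centred Gaussian with covariance $C=\Id+A$. The group acts by shifts.

\subsection{The construction}
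If $\psi$ does not tend to zero, we replace it by a small multiple of $(1+R)^{-D}$. Put $\eps_j=2^{jD}(\psi(2^j)-\psi(2^{j+1}))$ for $j\geq1$. Then $2\sum_j\eps_j\geq\sum_j2^{jD}\psi(2^j)=\infty$. We can therefore choose integers
\[
0=L_0<p_1<q_1\leq L_1<p_2<q_2\leq L_2<\cdots,\qquad q_t\geq p_t+2t,
\]
and numbers $0\leq a_j\leq\eps_j$ whose sum over each of the ranges $(L_{t-1},p_t]$ and $[q_t,L_t]$ is $1/2$. We put $a_j=0$ for all other $j$.

Shift the dyadic grid by a Haar-random point of $(\varprojlim\bZ/2^j\bZ)^D$. This gives stationary nested partitions of $\bZ^D$ into cubes of side $2^j$. Let $E_j$ be the orthogonal projection onto the functions that are constant on these cubes. Let $\vartheta_t$ be a random function which takes independent uniform values $\pm1$ on the cubes of side $2^{L_t}$, independently for different $t$. Define
\[
\widetilde A=\sum_{t\geq1}\vartheta_t\Big(\sum_{L_{t-1}<j\leq p_t}a_jE_j-\sum_{q_t\leq j\leq L_t}a_jE_j\Big).
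\]
Multiplication by $\vartheta_t$ commutes with $E_j$ for $j\leq L_t$. So the $t$-th summand is symmetric, has norm at most $1/2$, and lives on the range of $E_{L_{t-1}}-E_{L_t}$. These ranges are mutually orthogonal. Hence $\|\widetilde A\|\leq1/2$, and
\begin{equation}\label{eigen}
\widetilde A=\vartheta_t/2\quad\text{on the range of }E_{p_t}-E_{q_t}.
\end{equation}
Let $A$ be $\widetilde A$ with its diagonal removed. Then $\|A\|\leq1$, and for $x\neq y$,
\begin{equation}\label{entries}
|A(x,y)|\leq\sum_{2^j>|x-y|}a_j2^{-jD}\leq\min\big(\psi(|x-y|),\,|x-y|^{-D}\big).
\end{equation}
We take $f=\sin G_0$. If each cube reads its sign from an i.i.d.\ field at its least corner, the whole construction is a factor of the product of an odometer and a Bernoulli shift. It is therefore ergodic.

\subsection{Correlations}
Write $\bE'$ for the expectation given $A$. Since $C(x,x)=1$, expressing the sines through exponentials gives
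\begin{equation}\label{sine}
\bE'\prod_{a=1}^k\sin G_{x_a}=\frac{e^{-k/2}}{(2\mathrm i)^k}\sum_\Gamma\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\prod_{\{a,b\}\in\Gamma}\big(e^{-\epsilon_a\epsilon_bC(x_a,x_b)}-1\big),
\end{equation}
where $\Gamma$ runs over all graphs on $[k]$. A graph with an isolated vertex contributes zero, and every other graph has at least $k/2$ edges. Hence $\rho_k\ll_k\psi^{k/2}$ by \eqref{entries}. For $k=2$, the right side of \eqref{sine} is $e^{-1}\sinh C(x_1,x_2)$. As $A$ and $-A$ have the same law, distinct translates of $f$ are uncorrelated.

\subsection{The limit law}
Let $F_t=[0,2^{p_t+t})^D$, $n=|F_t|$ and $Z_t=n^{-1/2}\sum_{x\in F_t}\sin G_x$. The conditional joint cumulant of the variables $\sin G_{x_a}$ is given by \eqref{sine} with the sum restricted to connected graphs. Summing along spanning trees and using \eqref{entries}, we see that the $k$-th conditional cumulant of $Z_t$ is $O(n^{1-k/2}(\log n)^{k-1})$. For $k\geq3$ this tends to zero, uniformly in $A$.

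With $u=n^{-1/2}\one_{F_t}$, the conditional variance satisfies
\[
e\,\bE'Z_t^2=\sinh1+\langle\widetilde Au,u\rangle-\frac1n\sum_{x\in F_t}\widetilde A(x,x)+\frac1n\sum_{x,y\in F_t}\big(\sinh A(x,y)-A(x,y)\big),
\]
and it is uniformly bounded. The terms of the last two sums are stationary with mean zero, and those of the last sum are $O((1+|x-y|)^{-3D})$. By the mean ergodic theorem, both averages tend to zero in $L^2$.

The side of $F_t$ is at least $2^t$ times larger than $2^{p_t}$ and at least $2^t$ times smaller than $2^{q_t}$. Hence $\|E_{p_t}u-u\|\to0$ and $\|E_{q_t}u\|\to0$. By \eqref{eigen}, $\langle\widetilde Au,u\rangle=\frac12\langle\vartheta_tu,u\rangle+o(1)$. With probability tending to one, $F_t$ lies in a single cube of side $2^{L_t}$, and then $\langle\vartheta_tu,u\rangle$ is a uniform sign. By the method of moments, $Z_t$ converges in law to the equal mixture of the two distributions $N(0,e^{-1}(\sinh1\pm\frac12))$. This mixture is not Gaussian. \qed

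\section{Proof of Theorem \ref{nodoubling}}

Here we correlate the variance with a pseudorandom perturbation of small norm. The two are tuned so that their contributions cancel on well-separated tuples.

\subsection{The metric}
Write $H$ as the union of finite subgroups $\{0\}=H_0\subset H_1\subset\cdots$, whose orders $n_t$ are powers of $2^{1000}$ and grow fast enough for the requirements below. At level $t$, with $n=n_t$, choose subgroups $H_{t-1}\subset L\subset F_t\subset H_t$ with $|L|=n^{0.293}$ and $[H_t:F_t]=2$. Let $\chi$ be the character of $H_t$ with kernel $F_t$. Choose also a set $W\subset H_t$ such that
\begin{equation}\label{pseudo}
v:=|W|\asymp n^{0.71}\quad\text{and}\quad\Big|\sum_{x\in W}\chi'(x)\Big|\ll(v\log n)^{1/2}
\end{equation}
for all non-trivial characters $\chi'$ of $H_t$. By Bernstein's inequality, a random set of density $n^{-0.29}$ has these properties with high probability.

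For $h\in H_t\setminus H_{t-1}$, let $|h|$ be $n_t$ if $h\in L$, $n_t+\frac13$ if $h\in W\setminus L$, and $n_t+\frac23$ otherwise. If $h$ is such an element and $0\neq h'\in H_t$, then $|h+h'|<n_t+1\leq|h|+|h'|$. So $d(x,y)=|x+y|$ is a proper invariant metric, and $V(R)\leq\max(1,R)$. Moreover,
\begin{equation}\label{balls}
V(|h|)\leq|L|\quad(h\in L),\qquad V(|h|)\leq2v\quad(h\in W).
\end{equation}

\subsection{The random variables at one level}
Put $N=n/|L|=n^{0.707}$ and $\Lambda=n^{0.354}$. Let $\zeta$ be uniform on $[-\frac12,\frac12]$, and let $p(x)=\sgn(x)(\frac12-|x|)$. Integration by parts gives
\begin{equation}\label{parts}
\bE[p(\zeta)\zeta^{r-1}]=\bE[\zeta^r]/r\qquad(r\geq1).
\end{equation}
We claim that, if $n$ is large in terms of $t$, there are variables $\kappa_1,\dots,\kappa_N\in\{\pm\Lambda\}$, exchangeable given $\zeta$, such that
\begin{equation}\label{kappa}
\bE[\kappa_1\mid\zeta]=p(\zeta),\qquad\bE[\kappa_1\cdots\kappa_i\mid\zeta]=0\quad(2\leq i\leq t).
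\end{equation}

To see this, let $\bE_0$ denote the uniform average over $\epsilon\in\{\pm1\}^N$, and let $s=N^{-1/2}\sum_a\epsilon_a$. As $N\to\infty$, the moments of $s$ converge, and the matrix $(\bE_0[s^{a+b}\one_{|s|\leq1}])_{0\leq a,b\leq t}$ converges to a positive definite one. Hence there is a function $g$, equal to a polynomial times $\one_{[-1,1]}$ and bounded in terms of $t$ alone, with $\bE_0[g(s)s^a]=\bE_0[s^{a+1}]$ for $0\leq a\leq t$. The $i$-th elementary symmetric function of $\epsilon$ is a polynomial of degree $i$ in $s$. By symmetry,
\[
\bE_0[g(s)\epsilon_1\cdots\epsilon_i]=\bE_0[s\,\epsilon_1\cdots\epsilon_i]=N^{-1/2}\one_{\{i=1\}}\qquad(0\leq i\leq t).
\]
Given $\zeta$, let $\epsilon$ have density $1+N^{1/2}\Lambda^{-1}p(\zeta)g(s)$. This is positive for large $n$, because $N^{1/2}/\Lambda=n^{-0.0005}$. Then $\kappa=\Lambda\epsilon$ satisfies \eqref{kappa}.

\subsection{The construction}
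Take an independent copy of $(\zeta,\kappa)$ for every level $t$ and every coset of $H_t$. We regard $\kappa$ as a function on that coset which is constant on its $N$ cosets of $L$. For $x,y$ in the same coset of $H_t$, put
\[
A_t'(x,y)=\chi(x+y)\frac\zeta n,\qquad
A_t''(x,y)=\chi(x+y)\,\frac{\kappa(x)+\kappa(y)}2\Big(\frac{\one_W(x+y)}v-\frac1n\Big).
\]
All other entries are zero. Let $A_t=A_t'+A_t''$ and $A=\sum_tA_t$.

On each coset, $A_t'$ is $\zeta$ times the projection onto a translate of $\chi$. These projections are mutually orthogonal over all levels and cosets, since $\chi$ has sum zero and is constant on cosets of $H_{t-1}$. So $\|\sum_tA_t'\|\leq1/2$. By \eqref{pseudo},
\[
\|A_t''\|\ll\Lambda(v^{-1}\log n)^{1/2}\ll n^{-0.001}(\log n)^{1/2},
\]
and we may assume that $\|A_t''\|\leq2^{-t-1}$. Hence $\|A\|\leq1$.

We take $f=G_0$, which has all moments. The data at each level are stationary and independent across the cosets of a finite subgroup, so the action is mixing. All entries of $A$ have mean zero, so distinct translates of $f$ are uncorrelated.

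\subsection{Correlations}
Let $x_1,y_1,\dots,x_r,y_r$ have mutual distances at least $R>0$. We claim that
\begin{equation}\label{level}
\Big|\bE\prod_{a=1}^rA_t(x_a,y_a)\Big|\ll_r2^{-t}V(R)^{-6r/5}.
\end{equation}
The product vanishes unless each pair lies in a coset of $H_t$. By independence, we may assume that all the points lie in the same coset. Then $R<n_t+1$, so the finitely many levels $t<r$ affect only the constant. Let $t\geq r$, and note that $n^{-0.004}\leq2^{-t}$.

If two of the points lie in the same coset of $L$, then $V(R)\leq|L|$ by \eqref{balls}. In this case \eqref{level} follows from
\[
|A_t(x,y)|\leq2\Lambda/v\ll n^{-0.356}\leq n^{-0.004}|L|^{-6/5}.
\]
Otherwise we expand the product. By \eqref{kappa}, terms with two or more factors $\kappa$ have mean zero. By \eqref{parts}, the expectation is therefore, up to sign,
\[
\frac{\bE[\zeta^r]}{n^r}+\frac{\bE[\zeta^r]}{rn^{r-1}}\sum_{a=1}^r\Big(\frac{\one_W(x_a+y_a)}v-\frac1n\Big)
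=\frac{\bE[\zeta^r]}{rvn^{r-1}}\,\#\{a:x_a+y_a\in W\}.
\]
This vanishes unless $r\geq2$ and some $x_a+y_a$ lies in $W$. In that case $V(R)\leq2v$ by \eqref{balls}, and
\[
v^{-1}n^{1-r}\ll n^{0.29-r}\leq n^{-0.006}n^{-0.852r}\ll_rn^{-0.006}v^{-6r/5}.
\]
This proves \eqref{level}.

Correlations of $G$ of odd order vanish. By Wick's formula, a correlation at $2r$ distinct points is the sum, over all pairings, of $\bE\prod_aA(x_a,y_a)$. Expanding $A=\sum_tA_t$, and using \eqref{level} and the independence of the levels, we obtain $\rho_k\ll_kV^{-3k/5}$.

\subsection{The limit law}
The subgroups $F_t$ increase to $H$, so they form a F\o lner sequence. Let $u=|F_t|^{-1/2}\one_{F_t}$. Given $A$, the normalized sum of $G$ over $F_t$ is centred Gaussian with variance $1+\langle Au,u\rangle$.

The term $\langle A_j'u,u\rangle$ vanishes for $j<t$, equals $\zeta/2$ for $j=t$, and is at most $n_t/n_j$ in absolute value for $j>t$. The term $\langle A_j''u,u\rangle$ is bounded by $2^{-j-1}$. For fixed $j<t$ it is an average of $|F_t|/n_j$ independent, bounded and centred variables, so it tends to zero in $L^2$ as $t\to\infty$. Hence the conditional variance converges in law to $1+\zeta/2$. The normalized sums thus converge to a mixture of centred Gaussian laws with non-constant variance, which is not Gaussian. \qed

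\begin{thebibliography}{99}

\bibitem{Au} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.

\bibitem{AO} M. Austern and P. Orbanz, \emph{Limit theorems for invariant distributions}, arXiv:1806.10661.

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020), 1475--1529.

\bibitem{BFG} M. Bj\"orklund, R. Fregoli and A. Gorodnik, \emph{Central limit theorems in multiplicative Diophantine approximation}, arXiv:2601.13726.

\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020), 457--482; arXiv:1706.09167.

\bibitem{BP} R. C. Bradley and A. R. Pruss, \emph{A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem}, Stochastic Process. Appl. 119 (2009), 3300--3318.

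\bibitem{DL} P. Doukhan and S. Louhichi, \emph{A new weak dependence condition and applications to moment inequalities}, Stochastic Process. Appl. 84 (1999), 313--342.

\bibitem{Fu} K. Fukuyama, \emph{Functional central limit theorem and Strassen's law of the iterated logarithms for weakly multiplicative systems}, J. Math. Kyoto Univ. 30 (1990), 625--635.

\bibitem{GR} A. Gorodnik and F. A. Ram\'irez, \emph{Limit theorems for rank-one Lie groups}, arXiv:1205.4930.

\bibitem{Gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{Ja} S. Janson, \emph{Some pairwise independent sequences for which the central limit theorem fails}, Stochastics 23 (1988), 439--448.

\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974), 620--628.

\bibitem{Ru} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

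\end{thebibliography}

\end{document}
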